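\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newtheorem*{mainthm*}{Main Theorem}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\lam}{\lambda}

\title[The Desboves family and the minimum principle]{The elementary Desboves family and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on the minimum principle, of the theorem of Bianchi and Taflin that the elementary Desboves family bifurcates at every parameter although its Julia set varies continuously.
\end{abstract}

\maketitle

\section{Introduction and result}

By the work of Lyubich \cite{Ly} and Ma\~n\'e-Sad-Sullivan \cite{MSS}, a holomorphic family of rational maps is stable exactly where its Julia set varies continuously, and stable parameters are dense. DeMarco \cite{DeM} identified the \emph{bifurcation locus} with the support of $dd^cL$, where
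\[
L(\lam)=\int\log|\operatorname{Jac}f_\lam|\,d\mu_\lam
\]
is the Lyapunov function and $\mu_\lam$ is the equilibrium measure of $f_\lam$.

For endomorphisms of $\P^k$, Berteloot, Bianchi and Dupont \cite{BBD} related the support of $dd^cL$ to several kinds of dynamical instability, and took it as the definition of the bifurcation locus. We use this definition. Bianchi and Taflin \cite{BT} then showed that, already on $\P^2$, continuity of the Julia set does not imply stability, and stability need not be dense. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm*}
For $\lam\in\C^*$, consider the endomorphism of $\P^2$
\[
f_\lam=\left[-x(x^3+2z^3):y\big(z^3-x^3+\lam(x^3+y^3+z^3)\big):z(2x^3+z^3)\right].
\]
Then
\begin{enumerate}
\item the map sending $\lam$ to the Julia set of $f_\lam$ is Hausdorff continuous;
\item every $\lam\in\C^*$ belongs to the bifurcation locus.
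\end{enumerate}
\end{mainthm*}

These \emph{elementary Desboves maps} were investigated by Bonifant-Dabija \cite{BD} and Bonifant-Dabija-Milnor \cite{BDM}. Their small Julia set $J_2(\lam)$, the support of $\mu_\lam$, is equal to their large Julia set $J_1(\lam)$, the complement of the Fatou set. We reprove this equality, so (1) holds for both.

In \cite{BT}, the equality $J_1=J_2$ is obtained from an invariant elliptic curve, a computation of the exceptional set, and the equidistribution of preimages of curves. Bifurcations are obtained by constructing Misiurewicz parameters and applying the criterion of \cite{BBD}. We need none of these tools. Our starting point is that on one invariant line the dynamics is, after rescaling, that of the single polynomial $y^4-2y$, whose filled Julia set is a Cantor set. If either assertion failed, the minimum principle would force this Cantor set to contain an open set. Apart from textbook facts on Green functions and on one-variable dynamics, recalled below, everything is proved here.

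Several ideas are borrowed. From \cite{BT} we keep the semicontinuity argument of Corollary \ref{cor_cont}, the plan of pulling back an invariant curve contained in $J_2$, and the observation that the critical curve sweeps out the line $\{y=0\}$ as $\lam$ varies. Lemmas \ref{lem_slice} and \ref{lem_lyap} are special cases of formulas of Dupont-Taflin \cite[Corollary 1.2 and Theorem 1.6]{DT}, which extend work of Jonsson \cite{Jo}. In our setting each has a proof of a few lines. Bifurcations of polynomial skew products were studied fibre by fibre by Astorg-Bianchi \cite{AB}.

Section \ref{sec_maps} puts the maps in normal form, proves three short lemmas, and deduces (1) from a description of the Julia set (Theorem \ref{teo_julia}). Section \ref{sec_bif} proves (2) without using that description. The appendix contains our proof of Theorem \ref{teo_julia}.

\section{Elementary Desboves maps}\label{sec_maps}

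Set $v=(x,z)$ and write $[v:y]$ for the point $[x:y:z]$. Let $\rho_0$ be the point $\{v=0\}$ and $Y$ the line $\{y=0\}$. Locally in $\lam\in\C^*$, we can take $\lam^{1/3}y$ as a new coordinate in place of $y$. This affects neither $L$ nor the continuity of the Julia set. From now on, $f_\lam$ denotes the resulting map. It has the lift
\[
F_\lam(v,y)=\big(P(v),\ y^4+A_\lam(v)\,y\big),
\]
where
\[
P(v)=\big(-x(x^3+2z^3),\ z(2x^3+z^3)\big),\qquad A_\lam(v)=z^3-x^3+\lam(x^3+z^3).
\]
In this form $f_\lam$ is an endomorphism for every $\lam\in\C$. We write $(v_n,y_n)=F_\lam^n(v,y)$.

In the coordinate $w=x/z$, the map $g$ induced by $P$ on $\P^1$ satisfies
\[
g(w)=-w\,\frac{w^3+2}{2w^3+1},\qquad g'(w)=-2\,\frac{(w^3-1)^2}{(2w^3+1)^2}.
\]
Its six critical points are the cube roots of unity, each counted twice. Each is sent to its opposite, which is a fixed point of multiplier $-8$. A rational map whose critical points all land on repelling cycles has empty Fatou set \cite{Mi}. Hence every backward orbit of $g$ is dense in $\P^1$, and the equilibrium measure $\mu_g$ has full support.

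We recall the standard facts on Green functions that we need (see \cite{DS}). We use the maximum norm and normalize $dd^c\log|y|=\delta_0$. The limits
\[
G_\lam(v,y)=\lim_n4^{-n}\log\|(v_n,y_n)\|,\qquad H(v)=\lim_n4^{-n}\log\|v_n\|
\]
are uniform on $\C^3\setminus\{0\}$ and $\C^2\setminus\{0\}$ respectively, locally uniformly in $\lam$. There they are continuous and plurisubharmonic, jointly in all the variables including $\lam$. Multiplying the argument by $t\in\C^*$ adds $\log|t|$ to them. The function $H$ is a potential of $\mu_g$, and $G_\lam$ is a potential of the Green current $T_\lam$, whose support is $J_1(\lam)$. The probability measure $\mu_\lam=T_\lam\wedge T_\lam$ is invariant, integrates quasi-plurisubharmonic functions, and is weakly continuous in $\lam$. Its support $J_2(\lam)$ is totally invariant.

Define
\[
u_\lam[v:y]=G_\lam(v,y)-H(v),\qquad K_\lam=\{u_\lam=0\}.
\]
The function $u\colon\C\times\P^2\to[0,+\infty]$ is continuous, is infinite exactly at $\rho_0$, and satisfies $u_\lam\circ f_\lam=4u_\lam$. So $K_\lam$ is the set of points whose orbit does not converge to $\rho_0$. It is totally invariant and contains $Y$. Near a point where $G_\lam>H$ we have $|y_n|>\|v_n\|$ for all large $n$. Therefore
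\begin{equation}\label{eq_escape}
G_\lam=\lim_n4^{-n}\log|y_n|\quad\text{locally uniformly on }\{G_\lam>H\}.
\end{equation}
In particular $G_\lam$ is pluriharmonic there, so that
\begin{equation}\label{eq_incl}
J_2(\lam)\subset J_1(\lam)\subset K_\lam.
\end{equation}

The next lemma contains the key computation.

\begin{lemma}\label{lem_cantor}
There are a Cantor set $E\subset\C$ and a dense set $D\subset\P^1$ with the following property. For each $w\in D$ there are a lift $v\in\C^2$ of $w$ and an integer $n\geq1$ such that, for all $\lam,y\in\C$,
\[
[v:y]\in K_\lam\iff y_n\in E.
\]
In particular, every $K_\lam$ has empty interior.
\end{lemma}

\begin{proof}
The vector $e=(1,-1)$ satisfies $P(e)=e$ and $A_\lam(e)=-2$. Hence
\[
F_\lam(e,y)=(e,q(y)),\qquad q(y)=y^4-2y,
\]
and $[e:y]\in K_\lam$ if and only if $y$ belongs to the filled Julia set $E$ of $q$. Since $|q(y)|\geq|y|(|y|^3-2)$, points with $|y|^3>3$ escape to infinity. A critical point $c$ of $q$ has $c^3=\frac12$. So $q(c)^3=-\frac{27}{16}$ and $|q(q(c))|=\frac{59}{16}|q(c)|>3$. Thus all critical points escape, and this implies that $E$ is a Cantor set \cite{Mi}.

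Let $D$ be the backward orbit of $[e]$ under $g$. For $w\in D$, choose $n\geq1$ with $g^n(w)=[e]$, and scale a lift $v$ of $w$ so that $v_n=e$. The equivalence follows from the total invariance of $K_\lam$.

If $K_\lam$ had interior, it would contain an open piece of the line over some $w\in D$. The non-constant polynomial $y\mapsto y_n$ would then map an open set into $E$, which is impossible.
\end{proof}

We cover $\P^2\setminus\{\rho_0\}$ by the two charts $(w,y)\in\C^2$ given by $v=(w,1)$ and $v=(1,w)$. In either chart, put
\[
\mu_{\lam,w}=dd^c_y\,G_\lam(v,y)=dd^c_y\,u_\lam[v:y].
\]
This is a positive measure on the line over $w$.

\begin{lemma}\label{lem_slice}
We have $\mu_\lam=\int\mu_{\lam,w}\,d\mu_g(w)$.
\end{lemma}

\begin{proof}
By \eqref{eq_incl}, we may work in the two charts, and $G_\lam=H$ on the support of $T_\lam$. The wedge product of currents with continuous potentials is symmetric, so
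\[
\mu_\lam=dd^c(G_\lam T_\lam)=dd^c(H\,T_\lam)=dd^c(G_\lam\,dd^cH).
\]
Since $H$ depends only on $w$ and is a potential of $\mu_g$, the last term takes the value $\int\big(\int G_\lam\,dd^c_y\chi\big)\,d\mu_g(w)$ on a test function $\chi$. This is the stated formula.
\end{proof}

We shall apply the following form of the minimum principle twice, once in the variable $y$ and once in the variable $\lam$.

\begin{lemma}\label{lem_min}
Let $W\subset\P^1$ be open and let $V\subset\C$ be a disc. Let $\phi\geq0$ be a continuous function on $W\times V$, subharmonic in the second variable. Assume that the measure $\int_Wdd^c\phi(w,\cdot)\,d\mu_g(w)$ vanishes on $V$. Then, for every $w\in W$, the function $\phi(w,\cdot)$ is either positive or identically zero.
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be a test function on $V$. The function $w\mapsto\int\phi(w,\cdot)\,dd^c\chi$ is continuous and non-negative on $W$, and its integral against $\mu_g$ is zero. As $\mu_g$ has full support, it vanishes everywhere. So each $\phi(w,\cdot)$ is harmonic and non-negative, and the minimum principle applies.
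\end{proof}

The following description of the Julia set is due to Bonifant-Dabija \cite[Proposition 6.16]{BD}. See also \cite{BDM}, where the basin of $\rho_0$ is shown to be dense. We derive it from the three lemmas in the appendix.

\begin{teo}\label{teo_julia}
For every $\lam$, we have $J_1(\lam)=J_2(\lam)=K_\lam$.
\end{teo}

It gives assertion (1) of the Main Theorem.

\begin{cor}\label{cor_cont}
The Julia set of $f_\lam$ is a Hausdorff continuous function of $\lam$.
\end{cor}

\begin{proof}
The set $\{u=0\}$ is closed in $\C\times\P^2$, so $K_\lam$ is upper semicontinuous. If an open set $U$ meets $J_2(\lam_0)$, then $\liminf_{\lam\to\lam_0}\mu_\lam(U)\geq\mu_{\lam_0}(U)>0$, so $J_2(\lam)$ is lower semicontinuous. The two sets are equal by Theorem \ref{teo_julia}.
\end{proof}

\section{Critical points and bifurcations}\label{sec_bif}

We now prove assertion (2). The critical points of $y\mapsto y^4+A_\lam(v)y$ are the roots $c_1,c_2,c_3$ of $4c^3+A_\lam(v)=0$. For $w=[v]$, set
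\[
\phi(w,\lam)=\sum_{j=1}^3u_\lam[v:c_j].
\]
This does not depend on the lift $v$, and $\phi$ is continuous and non-negative on $\P^1\times\C$. Since $Y\subset K_\lam$,
\begin{equation}\label{eq_zero}
\phi(w,\lam)=0\quad\text{whenever}\quad A_\lam(v)=0.
\end{equation}
Moreover, $\phi$ is subharmonic in $\lam$. Indeed, where $A_\lam(v)\neq0$ the $c_j$ are locally holomorphic in $\lam$, and where $A_\lam(v)=0$ the submean inequality follows from \eqref{eq_zero} and $\phi\geq0$.

\begin{lemma}\label{lem_lyap}
The difference $L(\lam)-\int\phi(w,\lam)\,d\mu_g(w)$ is independent of $\lam$.
\end{lemma}

\begin{proof}
In the chart $v=(w,1)$, we have
\[
f_\lam(w,y)=\Big(g(w),\ \frac{y^4+A_\lam(v)y}{2w^3+1}\Big),\qquad
\det Df_\lam=\frac{4g'(w)}{2w^3+1}\prod_{j=1}^3(y-c_j).
\]
We may compute $L$ with this Euclidean Jacobian, because $\mu_\lam$ is invariant and integrates $\log(1+|w|^2+|y|^2)$.

As $y\to\infty$, we have $G_\lam(v,y)-\log|y|=G_\lam(v/y,1)\to G_\lam(0,1)=0$. So $\mu_{\lam,w}$, which has compact support by \eqref{eq_escape}, is a probability measure with logarithmic potential $G_\lam(v,\cdot)$. Therefore
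\[
\int\log|\det Df_\lam|\,d\mu_{\lam,w}
=\log\Big|\frac{4g'(w)}{2w^3+1}\Big|+\sum_{j=1}^3G_\lam(v,c_j)
=\psi(w)+\phi(w,\lam),
\]
where $\psi(w)=\log|4g'(w)/(2w^3+1)|+3H(w,1)$ is $\mu_g$-integrable and independent of $\lam$. Integrate against $\mu_g$ and use Lemma \ref{lem_slice}.
\end{proof}

\begin{teo}\label{teo_bif}
There is no disc $V\subset\C$ on which $L$ is harmonic.
\end{teo}

\begin{proof}
Suppose that $L$ is harmonic on $V$. The rational function $(w^3-1)/(w^3+1)$ is not constant, so it takes a value $\lam_0\in V$ at some point $w$ of the dense set $D$. Let $v=(x,z)$ and $n$ be given by Lemma \ref{lem_cantor}. Then $b=x^3+z^3$ is non-zero and
\[
A_\lam(v)=b(\lam-\lam_0).
\]
By \eqref{eq_zero}, $\phi(w,\lam_0)=0$. Lemma \ref{lem_lyap} shows that Lemma \ref{lem_min} applies with $W=\P^1$, so $\phi(w,\cdot)=0$ on $V$. In other words, $[v:c]\in K_\lam$ whenever $\lam\in V$ and $4c^3+A_\lam(v)=0$.

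Solve this equation by putting $\lam=\lam_0-4c^3/b$, and follow the orbit of $(v,c)$ under $F_\lam$. The $v_k$ do not depend on $c$, while the $y_k$ are the polynomials in $c$ given by
\[
y_1=-3c^4,\qquad y_{k+1}=y_k^4+A_\lam(v_k)\,y_k.
\]
Each $A_\lam(v_k)$ has degree at most $3$ in $c$, so by induction $y_k$ has degree $4^k$. In particular, $y_n$ is not constant. But for all small $c$ we have $\lam\in V$, and hence $y_n\in E$. This contradicts the open mapping theorem, since $E$ has empty interior.
\end{proof}

\begin{remark}
Both assertions have been obtained for the normal form on the whole of $\C$, including $\lam=0$, where the original formula does not define an endomorphism.
\end{remark}

\appendix
\section{Proof of Theorem \ref{teo_julia}}

Fix $\lam$ and drop it from the notation. By \eqref{eq_incl}, it is enough to prove that $K\subset J_2$.

We first show that $Y\subset J_2$. Otherwise, one of our two charts contains a bidisc $W\times V$ disjoint from $J_2$, with $0\in V$. By Lemma \ref{lem_slice}, the function $u$ satisfies the hypotheses of Lemma \ref{lem_min} on $W\times V$. Since $u$ vanishes on $W\times\{0\}$, it vanishes on $W\times V$. This is impossible, as $K$ has empty interior by Lemma \ref{lem_cantor}.

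Now suppose that $p\in K\setminus J_2$. In one of the charts, take a bidisc $U$ around $p$ which is disjoint from $J_2$. Since $J_2$ is totally invariant and contains $Y$, no $y_n$ has a zero in $U$. So the functions $4^{-n}\log|y_n|$ are pluriharmonic on $U$. They are locally uniformly bounded above, being at most $4^{-n}\log\|(v_n,y_n)\|$. By \eqref{eq_escape}, they converge to $G$ on $U\setminus K$, which is dense in $U$. By Harnack's theorem, a subsequence converges locally uniformly on $U$ to a pluriharmonic function, and this limit equals $G$ by continuity.

Thus $u=G-H$ is superharmonic and non-negative on $U$, and vanishes at $p$. The minimum principle gives $U\subset K$, which again contradicts Lemma \ref{lem_cantor}. \qed

\begin{remark}
The functions $4^{-n}\log|y_n|$ are the potentials studied in equidistribution theorems for curves, such as that of Favre-Jonsson \cite{FJ}. Here the density of the basin of $\rho_0$ identifies their limit, and replaces the volume estimates needed in general.
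\end{remark}

\end{document}
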